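\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rp}{\mathbb{R}^{d}_{+}}
\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
\newcommand{\bz}{{\bf z}}
\newcommand{\bh}{{\bf h}}
\newcommand{\bu}{{\bf u}}
\newcommand{\bv}{{\bf v}}
\newcommand{\Sps}{\mathcal{S}_{p,s}}
\newcommand{\cP}{\mathcal{P}}

\title{A three-point proof of the fractional Korn inequality\\ in half space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a one-page proof of Mengesha's fractional Korn inequality for vector
fields on the half space. An algebraic identity involving two nearby points and
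one distant point is integrated over all such triples, and its error term is
absorbed. No Hardy inequality, extension operator, Fourier transform or covering
argument is needed. The proof applies to all $0<s<1$ and $1\le p<\infty$, and
requires no boundary condition. The Hardy-type inequality and the extension
theorem on which the original proof rested are recovered as corollaries.
\end{abstract}

\section{Introduction}

The subject of this note is the fractional Korn inequality: for $s\in(0,1)$ and
$p\in[1,\infty)$ there is a constant $C(d,p,s)$ such that
\begin{equation}\label{intro:korn}
\int_{\Rp}\int_{\Rp}\frac{|\bu(\bx)-\bu(\by)|^{p}}{|\bx-\by|^{d+ps}}\,d\by\,d\bx
\le C(d,p,s)\int_{\Rp}\int_{\Rp}
\frac{\big|(\bu(\bx)-\bu(\by))\cdot\frac{\bx-\by}{|\bx-\by|}\big|^{p}}
{|\bx-\by|^{d+ps}}\,d\by\,d\bx
\end{equation}
for all $\bu\in L^{p}(\Rp;\R^{d})$. The right hand side measures only the
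component of each increment along the line through the two points. For $p=2$ it
is a strain energy of linearized peridynamics \cite{Silling}. Like the classical
Korn inequality, \eqref{intro:korn} says that strain controls the full variation
of a displacement.

Mengesha \cite{M} proved \eqref{intro:korn} for $p=2$, $s\ne\frac12$ and
$\bu\in C^{1}_{c}(\Rp;\R^{d})$. His proof has three stages: a Hardy-type
inequality for vector fields, obtained by the ground state method of \cite{FS};
an extension operator modeled on that of Nitsche \cite{N}; and a Fourier
computation in $\R^{d}$. Scott and Mengesha \cite{SM} extended the result to
$1<p<\infty$, $ps\neq1$. Rutkowski \cite{R} shortened the proof by removing the
extension operator, while keeping a Hardy inequality and the whole-space
inequality as inputs. Harutyunyan, Mengesha, Mikayelyan and Scott \cite{HMMS}
removed the boundary condition, again by reduction to the whole space.

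Recent work concerns bounded domains. Acosta, Drelichman, Dur\'an,
L\'opez-Garc\'ia and Ojea \cite{A} treat uniform domains for $1<p<\infty$.
Mengesha and Scott \cite{MS}, Scott \cite{S}, and Harutyunyan and Mikayelyan
\cite{H,HM} give proofs that include $p=1$. These last proofs approximate the
field by rigid motions on balls or cubes, and then sum the errors over all
scales. Our contribution is therefore not the range of parameters in
\eqref{intro:korn}, but a proof that dispenses with all of these constructions.

The idea is to look at the increment $\bu(\bx)-\bu(\by)$ from a third point $\bz$
with $|\bx-\by|<\epsilon|\bx-\bz|$. The segments from $\bz$ to $\bx$ and to $\by$
are almost parallel. Hence the component of the increment in the direction
$\bx-\bz$ is controlled by the strains of these two segments, up to an error
$\epsilon|\bu(\by)-\bu(\bz)|$. Averaging over $\bz$ recovers the whole increment.
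Passing to the longer segments costs a factor $\epsilon^{-s}$, so the error is of
relative size $\epsilon^{1-s}$ and can be absorbed.

Both ingredients have precedents. Controlling a displacement by its strains
relative to auxiliary points is a device found in Kohn \cite{K} and used in
\cite{S}. Gaining a small factor by a change of scale is the mechanism behind
Marchaud's inequality \cite{Ma} and Dyda's proof of the fractional Hardy
inequality \cite{D}. We have not seen them combined as they are below. None of
the cited results is used in our proofs.

\section{Statement of main result}

\subsection{Notation}
Throughout, $d\ge1$, $p\in[1,\infty)$ and $s\in(0,1)$. We write
$\bx=(\bx',x_{d})$ and $\Rp=\{\bx:x_{d}>0\}$, and $B(\bx,r)$ is the open ball of
radius $r$ about $\bx$. For an open set $\Omega\subset\R^{d}$ and
$\bu\in L^{p}(\Omega;\R^{d})$ put
\[
\cP(\bx,\by)=\left|(\bu(\bx)-\bu(\by))\cdot\frac{\bx-\by}{|\bx-\by|}\right|,
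\]
\[
|\bu|^{p}_{W^{s,p}(\Omega)}=\int_{\Omega}\int_{\Omega}
\frac{|\bu(\bx)-\bu(\by)|^{p}}{|\bx-\by|^{d+ps}}\,d\by\,d\bx,
\qquad
|\bu|^{p}_{\Sps(\Omega)}=\int_{\Omega}\int_{\Omega}
\frac{\cP(\bx,\by)^{p}}{|\bx-\by|^{d+ps}}\,d\by\,d\bx .
\]
Either integral may be infinite. The spaces $W^{s,p}_{0}(\Omega;\R^{d})$ and
$\Sps(\Omega)$ are the closures of $C^{1}_{c}(\Omega;\R^{d})$ in the norms
obtained by adding $\|\bu\|_{L^{p}(\Omega)}$ to the respective seminorms. The
letter $c$ denotes positive constants depending only on $d$, $p$ and $s$.

\subsection{Main results}
The main theorem of \cite{M} is the case $p=2$, $s\ne\frac12$,
$\bu\in C^{1}_{c}(\Rp;\R^{d})$ of the following statement.

\begin{theorem}[{\bf Fractional Korn's inequality}]\label{thm:korn}
There is a constant $C=C(d,p,s)$ such that every $\bu\in L^{p}(\Rp;\R^{d})$
satisfies
\[
|\bu|_{\Sps(\Rp)}\le|\bu|_{W^{s,p}(\Rp)}\le C\,|\bu|_{\Sps(\Rp)} .
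\]
Consequently $W^{s,p}_{0}(\Rp;\R^{d})=\Sps(\Rp)$.
\end{theorem}

The two other results of \cite{M}, which there lead up to Korn's inequality, are
here deduced from it.

\begin{corollary}[{\bf Extension operator}]\label{cor:ext}
The even reflection $E\bu(\bx)=\bu(\bx',|x_{d}|)$ maps $\Sps(\Rp)$ into
$\Sps(\R^{d})$, and $|E\bu|_{\Sps(\R^{d})}\le c\,|\bu|_{\Sps(\Rp)}$.
\end{corollary}

\begin{corollary}[{\bf A Hardy-type inequality}]\label{cor:hardy}
If $ps\ne1$, then every $\bu\in\Sps(\Rp)$ satisfies
\[
\int_{\Rp}\frac{|\bu(\bx)|^{p}}{x_{d}^{ps}}\,d\bx\le c\,|\bu|^{p}_{\Sps(\Rp)} .
\]
\end{corollary}

The proof of Theorem \ref{thm:korn} uses the shape of the domain only once, and a
lower bound on its density is enough for that step.

\begin{theorem}[{\bf Korn's inequality under a density condition}]\label{thm:dens}
Let $\theta>0$ and $0<R\le\infty$. Let $\Omega\subset\R^{d}$ be an open set with
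$|\Omega\cap B(\bx,r)|\ge\theta r^{d}$ for all $\bx\in\Omega$ and $0<r<R$. Then
every $\bu\in L^{p}(\Omega;\R^{d})$ satisfies
\[
|\bu|^{p}_{W^{s,p}(\Omega)}\le C(d,p,s,\theta)
\Big(|\bu|^{p}_{\Sps(\Omega)}+R^{-ps}\|\bu\|^{p}_{L^{p}(\Omega)}\Big),
\]
where the last term is absent if $R=\infty$.
\end{theorem}

\begin{remark}
The density condition holds with $R=\infty$ for $\R^{d}$ and for epigraphs of
Lipschitz functions, and with some $R<\infty$ for bounded Lipschitz domains. We do
not aim at good constants. Ours grow exponentially in $1/(1-s)$, so the argument
does not give the stability as $s\to1$ established in \cite{MS}.
\end{remark}

\section{Proof of fractional Korn's inequality}

We first record that a vector is controlled by its components in the directions
of distant points.

\begin{lemma}\label{lem:dir}
There is $a=a(d,p,s)>0$ such that for all $\bx\in\Rp$, $\bv\in\R^{d}$ and $r>0$,
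\begin{equation}\label{eq:dir}
\int_{\{\bz\in\Rp:\,|\bx-\bz|>r\}}
\frac{|\bv\cdot(\bx-\bz)|^{p}}{|\bx-\bz|^{2d+ps+p}}\,d\bz
\ge a\,\frac{|\bv|^{p}}{r^{d+ps}} .
\end{equation}
\end{lemma}

\begin{proof}
The integrand is even in $\bh=\bz-\bx$, and $\bx+\bh\in\Rp$ whenever $h_{d}>0$.
So the integral is at least
$\frac12\int_{|\bh|>r}|\bv\cdot\bh|^{p}|\bh|^{-2d-ps-p}\,d\bh$. By a rotation and
a dilation, this equals the right hand side with
$a=\frac12\int_{|\bh|>1}|h_{1}|^{p}|\bh|^{-2d-ps-p}\,d\bh$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:korn}]
The first inequality holds because $\cP(\bx,\by)\le|\bu(\bx)-\bu(\by)|$. For the
second, fix $\delta>0$ and $0<\epsilon\le\frac12$. Since $\bu\in L^{p}$, the
truncated energy is finite:
\begin{equation}\label{eq:G}
G_{\delta}:=\iint_{\{\bx,\by\in\Rp:\,|\bx-\by|>\delta\}}
\frac{|\bu(\bx)-\bu(\by)|^{p}}{|\bx-\by|^{d+ps}}\,d\by\,d\bx
\le c\,\delta^{-ps}\|\bu\|_{L^{p}}^{p}.
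\end{equation}
Let $T$ be the set of triples of points $\bx,\by,\bz\in\Rp$ with
$\delta<|\bx-\by|<\epsilon|\bx-\bz|$. We estimate from both sides the integral
\[
I=\iiint_{T}
\frac{|(\bu(\bx)-\bu(\by))\cdot(\bx-\bz)|^{p}}{|\bx-\bz|^{2d+ps+p}}
\,d\bz\,d\by\,d\bx .
\]
Integrating first in $\bz$, and using Lemma \ref{lem:dir} with
$\bv=\bu(\bx)-\bu(\by)$ and $r=|\bx-\by|/\epsilon$, we get
\begin{equation}\label{eq:lower}
I\ge a\,\epsilon^{d+ps}\,G_{\delta}.
\end{equation}

For the upper bound we use the three-point identity
\begin{equation}\label{eq:three}
\begin{split}
(\bu(\bx)-\bu(\by))\cdot(\bx-\bz)
={}&(\bu(\bx)-\bu(\bz))\cdot(\bx-\bz)-(\bu(\by)-\bu(\bz))\cdot(\by-\bz)\\
&-(\bu(\by)-\bu(\bz))\cdot(\bx-\by).
\end{split}
\end{equation}
On $T$ the triangle inequality gives
$\delta<\frac12|\bx-\bz|\le|\by-\bz|\le2|\bx-\bz|$. Thus \eqref{eq:three}, divided
by $|\bx-\bz|$, yields
\[
\left|(\bu(\bx)-\bu(\by))\cdot\frac{\bx-\bz}{|\bx-\bz|}\right|
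\le\cP(\bx,\bz)+2\,\cP(\by,\bz)+\epsilon\,|\bu(\by)-\bu(\bz)|,
\]
and therefore
\[
I\le c\iiint_{T}\frac{\cP(\bx,\bz)^{p}}{|\bx-\bz|^{2d+ps}}\,d\by\,d\bx\,d\bz
+c\iiint_{T}\frac{\cP(\by,\bz)^{p}+\epsilon^{p}|\bu(\by)-\bu(\bz)|^{p}}
{|\by-\bz|^{2d+ps}}\,d\bx\,d\by\,d\bz .
\]
The first integrand does not depend on $\by$, which lies in
$B(\bx,\epsilon|\bx-\bz|)$. The second does not depend on $\bx$, which lies in
$B(\by,2\epsilon|\by-\bz|)$. These balls have volumes
$c\,\epsilon^{d}|\bx-\bz|^{d}$ and $c\,\epsilon^{d}|\by-\bz|^{d}$. Integrating out
the free variable, and recalling that $|\by-\bz|>\delta$ on $T$, we find
\begin{equation}\label{eq:upper}
I\le b\,\epsilon^{d}\Big(|\bu|^{p}_{\Sps(\Rp)}+\epsilon^{p}\,G_{\delta}\Big),
\qquad b=b(d,p,s).
\end{equation}

Together, \eqref{eq:lower} and \eqref{eq:upper} give
\[
G_{\delta}\le\frac{b}{a}\,\epsilon^{-ps}\,|\bu|^{p}_{\Sps(\Rp)}
+\frac{b}{a}\,\epsilon^{p(1-s)}\,G_{\delta}.
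\]
As $s<1$, we can choose $\epsilon=\epsilon(d,p,s)$ with
$(b/a)\epsilon^{p(1-s)}\le\frac12$. Since $G_{\delta}<\infty$, it follows that
$G_{\delta}\le2(b/a)\epsilon^{-ps}|\bu|^{p}_{\Sps(\Rp)}$. Letting $\delta\to0$
proves the second inequality, by monotone convergence. The two norms are thus
equivalent, so $C^{1}_{c}(\Rp;\R^{d})$ has the same closure in both.
\end{proof}

\section{Consequences}

\subsection{Extension operator}

\begin{proof}[Proof of Corollary \ref{cor:ext}]
The map $\bx\mapsto(\bx',|x_{d}|)$ does not increase distances. Splitting
$\R^{d}\times\R^{d}$ into four products of half spaces and using Theorem
\ref{thm:korn}, we obtain
\[
|E\bu|^{p}_{\Sps(\R^{d})}\le|E\bu|^{p}_{W^{s,p}(\R^{d})}
\le4\,|\bu|^{p}_{W^{s,p}(\Rp)}\le c\,|\bu|^{p}_{\Sps(\Rp)} .
\]
Moreover $\|E\bu\|^{p}_{L^{p}}=2\|\bu\|^{p}_{L^{p}}$, and $E$ sends
$C^{1}_{c}(\Rp;\R^{d})$ into $C^{1}_{c}(\R^{d};\R^{d})$. Hence it sends the
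closure of the first space into the closure of the second.
\end{proof}

\subsection{Hardy-type inequality for vector fields}
By Theorem \ref{thm:korn}, it is enough to prove the usual fractional Hardy
inequality, with $|\bu|_{W^{s,p}(\Rp)}$ on the right. That inequality is well
known \cite{D,FS}. To keep the note self-contained we include a short proof, which
follows the idea of Dyda \cite{D}.

\begin{proof}[Proof of Corollary \ref{cor:hardy}]
By density and Fatou's lemma we may assume $\bu\in C^{1}_{c}(\Rp;\R^{d})$, so that
$N=\int_{\Rp}|\bu(\bx)|^{p}x_{d}^{-ps}\,d\bx$ is finite. For $\lambda>0$ let
\[
Q(\bx)=\{\by:\ |\by'-\bx'|<x_{d},\ \ \lambda x_{d}<y_{d}<2\lambda x_{d}\}.
\]
This set has volume $\omega\lambda x_{d}^{d}$, where $\omega$ is the volume of the
unit ball of $\R^{d-1}$ ($\omega=1$ if $d=1$). On it,
$|\bx-\by|\le2(1+\lambda)x_{d}$. Average the inequality
$2^{1-p}|\bu(\bx)|^{p}\le|\bu(\bx)-\bu(\by)|^{p}+|\bu(\by)|^{p}$ over
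$\by\in Q(\bx)$, and integrate against $x_{d}^{-ps}\,d\bx$. Integrating first in
$\bx'$ in the last term, we get, with $C_{\lambda}=C(d,p,s,\lambda)$,
\[
\begin{split}
2^{1-p}N&\le C_{\lambda}|\bu|^{p}_{W^{s,p}(\Rp)}
+\int_{\Rp}|\bu(\by)|^{p}\int_{y_{d}/(2\lambda)}^{y_{d}/\lambda}
\frac{dx_{d}}{\lambda\,x_{d}^{1+ps}}\,d\by\\
&\le C_{\lambda}|\bu|^{p}_{W^{s,p}(\Rp)}+\frac{2^{ps}}{ps}\,\lambda^{ps-1}N .
\end{split}
\]
Since $ps\ne1$, we can choose $\lambda$ so that the last term is at most
$2^{-p}N$. Absorbing it and applying Theorem \ref{thm:korn} finishes the proof.
\end{proof}

\subsection{Other domains}

\begin{proof}[Proof of Theorem \ref{thm:dens}]
Define $G_{\delta}$, $T$ and $I$ with $\Omega$ in place of $\Rp$, and put
$G_{\infty}=0$. The proofs of \eqref{eq:G} and \eqref{eq:upper} used no property
of the domain, so only Lemma \ref{lem:dir} has to be replaced.

Let $\tau=2^{-d-1}\theta$, $\bx\in\Omega$, $|\bv|=1$ and $0<r<\tau R$. The slab
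$\{\bz\in B(\bx,r/\tau):|\bv\cdot(\bx-\bz)|\le r\}$ has volume at most
$2r(2r/\tau)^{d-1}=\frac{\theta}{2}(r/\tau)^{d}$. By the density condition, the
points $\bz\in\Omega$ with
\[
r<|\bv\cdot(\bx-\bz)|\le|\bx-\bz|<r/\tau
\]
therefore form a set of volume at least $\frac{\theta}{2}(r/\tau)^{d}$.
Integrating over this set gives \eqref{eq:dir} on $\Omega$, for $r<\tau R$, with
$a=\frac{\theta}{2}\tau^{d+ps+p}$. By homogeneity it holds for all $\bv$.

Applying this to the pairs with $\delta<|\bx-\by|<\epsilon\tau R$, we obtain
$I\ge a\,\epsilon^{d+ps}(G_{\delta}-G_{\epsilon\tau R})$ in place of
\eqref{eq:lower}. With $\epsilon$ chosen as before, \eqref{eq:upper} now gives
\[
G_{\delta}\le2(b/a)\,\epsilon^{-ps}|\bu|^{p}_{\Sps(\Omega)}+2\,G_{\epsilon\tau R}.
\]
It remains to bound the last term by \eqref{eq:G} and let $\delta\to0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} G. Acosta, I. Drelichman, R. Dur\'an, F. L\'opez-Garc\'ia and I. Ojea,
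\emph{The fractional Korn inequality on uniform domains and new Korn inequalities
for truncated seminorms}, arXiv:2601.08096.

\bibitem{D} B. Dyda, \emph{A fractional order Hardy inequality},
Illinois J. Math. 48 (2004), 575--588.

\bibitem{FS} R. L. Frank and R. Seiringer, \emph{Sharp fractional Hardy
inequalities in half-spaces}, arXiv:0906.1561.

\bibitem{H} D. Harutyunyan, \emph{Singularity removal in nonlocal operator
inequalities on domains and applications: A $((Q,1)\Rightarrow(\Omega,\rho))$
theorem}, arXiv:2610.39437.

\bibitem{HMMS} D. Harutyunyan, T. Mengesha, H. Mikayelyan and J. M. Scott,
\emph{Fractional Korn's inequalities without boundary conditions},
arXiv:2302.14588.

\bibitem{HM} D. Harutyunyan and H. Mikayelyan, \emph{On nonlocal geometric
rigidity estimates in bounded uniform domains}, arXiv:2611.08888.

\bibitem{K} R. V. Kohn, \emph{New integral estimates for deformations in terms of
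their nonlinear strains}, Arch. Rational Mech. Anal. 78 (1982), 131--172.

\bibitem{Ma} A. Marchaud, \emph{Sur les d\'eriv\'ees et sur les diff\'erences des
fonctions de variables r\'eelles}, J. Math. Pures Appl. 6 (1927), 337--425.

\bibitem{M} T. Mengesha, \emph{Fractional Korn and Hardy-type inequalities for
vector fields in half space}, arXiv:1805.06434.

\bibitem{MS} T. Mengesha and J. M. Scott, \emph{Consistency in fractional Korn's
inequalities on Lipschitz domains}, arXiv:2610.33325.

\bibitem{N} J. A. Nitsche, \emph{On Korn's second inequality},
RAIRO Anal. Num\'er. 15 (1981), 237--248.

\bibitem{R} A. Rutkowski, \emph{Fractional Korn's inequality on subsets of the
Euclidean space}, arXiv:2102.11325.

\bibitem{S} J. M. Scott, \emph{Nonlocal geometric rigidity inequalities and the
justification of linearized peridynamics}, arXiv:2610.28268.

\bibitem{SM} J. Scott and T. Mengesha, \emph{A fractional Korn-type inequality},
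Discrete Contin. Dyn. Syst. 39 (2019), 3315--3343.

\bibitem{Silling} S. A. Silling, \emph{Reformulation of elasticity theory for
discontinuities and long-range forces}, J. Mech. Phys. Solids 48 (2000), 175--209.

\end{thebibliography}

\end{document}
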